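\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}

\title{The threshold for growth in causal spin network evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the causal evolution of spin networks by layers of Pachner moves keeps space from growing, if each layer is chosen with probability proportional to its squared amplitude. For time-symmetric amplitudes with finitely many labels and a mild irreducibility condition, one partition function decides the matter, in any dimension and for both maximal and non-maximal evolution. If it converges, the future of a node is positive recurrent. If it diverges, every spin network almost surely grows, exponentially in 2+1 dimensions and at least like $e^{c\sqrt t}$ in general. In particular, including the 3--1 move does not by itself remove exponential growth. For non-maximal 2+1 evolution with SU(2)$_k$ labels and isometric amplitudes, such as the quantum $6j$-symbols, we find the exact phase boundary, an explicit algebraic curve. For unlabelled non-maximal 3+1 evolution, a phase of controlled growth exists if and only if the number of triangulated 3-spheres is exponentially bounded.
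\end{abstract}

\section{Introduction}

A dual description of the causal evolution of spin networks \cite{MaSm} was given by Markopoulou in \cite{Ma}. Space is a labelled triangulation, and a time step covers it with a layer of spacetime simplices. Each of these stands on a \emph{site}, a small group of spatial simplices, and performs a Pachner move there. A layer $\Lambda$ has amplitude
\begin{equation}
{\cal A}(\Lambda)=\prod_{\text{sites of }\Lambda}A(\text{site}).
\end{equation}

The main application in \cite{Ma} was to the exponential growth of the networks of \cite{MaSm}. Two remedies were put forward. The first keeps the evolution \emph{maximal}, so that every node takes part in every step, and adds the 3--1 move, which removes nodes. The second lets some nodes stay idle. For this \emph{non-maximal} evolution a critical point was suggested, by analogy with the probabilities of directed percolation. Neither remedy was derived. To decide whether they work we turn amplitudes into probabilities by the Born rule: a network $\Gamma$ evolves through the layer $\Lambda$ with probability
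\begin{equation}\label{born}
\frac{W(\Lambda)}{Z(\Gamma)},\qquad W(\Lambda)=|{\cal A}(\Lambda)|^2,\qquad Z(\Gamma)=\sum_{\Lambda\text{ on }\Gamma}W(\Lambda).
\end{equation}
Like the percolation picture, this leaves out interference between histories.

Much of the later work has concerned the amplitudes and their causal properties \cite{MaSm2,LiOr,BCG}. Random evolution has been simulated, for the labels on a fixed graph \cite{BoGu,AnSm} and for the graph itself \cite{Fi}. The closest rigorous results we know concern processes that make one move at a time. Malyshev \cite{Mal} studied Markov dynamics of planar triangulations, including growth at a boundary, which has an exponentially growing phase. Puha \cite{Pu} proved that a subtree of the binary tree, which gains and loses leaves reversibly, survives exactly when its equilibrium measure cannot be normalised. We know of no corresponding result for simultaneous moves, for labelled networks, or for spatial dimension above two. Recoupling moves destroy any tree structure, and the sites in (\ref{born}) compete for nodes, so they are not chosen independently.

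In this paper we prove a sharp criterion for growth in that setting (Theorem~\ref{main}). The main step is to show that, when the equilibrium measure diverges, the time reverse of a typical layer is exponentially improbable. We then evaluate the criterion exactly in 2+1 dimensions (Theorem~\ref{curve}) and relate it in 3+1 dimensions to the entropy of triangulated spheres (Theorem~\ref{three}). Two familiar ideas enter along the way: counting baby universes \cite{JaMa}, and deducing the escape rate of a random walk from its spectral radius \cite{LyPe}.

\section{Spin networks and layers of simplices}

\subsection{Space}

Let space have dimension $d\ge2$. A \emph{network} $\Gamma$ is a finite connected collection of oriented $d$-simplices, its \emph{nodes}, with faces glued in pairs compatibly with the orientations. The glued pairs are the edges of the dual spin network, which may have loops and multiple edges. Unglued faces are \emph{legs}, and a closed space has none. We write $N(\Gamma)$ for the number of nodes. Faces and nodes carry labels, which agree across gluings. All we require of the labels is that there be finitely many kinds of labelled node, as for $q$-deformed spin networks at a root of unity.

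Networks are identified under isomorphisms that preserve orientations and labels and fix the legs pointwise. By connectedness, an isomorphism is determined by its restriction to one node. In particular $\Aut\Gamma$ is trivial if $\Gamma$ has a leg. We put $F=(d+1)!$, the number of simplicial bijections between two nodes.

\subsection{A time step}

A \emph{site} consists of $p$ distinct nodes, $1\le p\le d+1$, and one edge between each two of them, along which they are glued like $p$ faces of a $(d+1)$-simplex. Their remaining faces are the legs of the site. In $\Gamma$ these may be glued to anything, including each other. A \emph{move} replaces the site by the other $d+2-p$ faces of the $(d+1)$-simplex, with the same legs and with chosen new internal labels. Its weight $|A|^2$ depends only on the isomorphism type of the labelled move. Leaving a node idle also counts as a move, of weight $u\ge0$. Maximal evolution is the case $u=0$. Moves of weight zero are discarded. We call a move with $p=1$ that is not idle a \emph{subdivision}.

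A \emph{layer} $\Lambda$ on $\Gamma$ is a partition of the nodes into sites, with a move at each. It produces a network $\Gamma'$ with $N(\Gamma')\le(d+1)N(\Gamma)$. Exchanging past and future in every move gives the reverse layer $\bar\Lambda$ on $\Gamma'$. We make two assumptions.
\begin{itemize}
\item[(A)] A move and its reverse have the same weight. This holds if their amplitudes are complex conjugates.
\item[(B)] Every kind of labelled node can be produced from every kind by a non-empty sequence of subdivisions.
\end{itemize}
By (B), every node can be subdivided, so $Z(\Gamma)>0$. Without labels, (B) says only that subdivision has non-zero amplitude.

Rule (\ref{born}) defines a Markov chain $\Gamma_0,\Gamma_1,\dots$ with transition matrix $T$, and we write $N_t=N(\Gamma_t)$. By (A), the chain is irreducible on the set $\cC(\Gamma_0)$ of networks reachable from $\Gamma_0$. Define
\[
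m(\Gamma)=\frac{Z(\Gamma)}{|\Aut\Gamma|},\qquad \mu(\Lambda)=\frac{W(\Lambda)}{|\Aut\Lambda|},
\]
where $\Aut\Lambda\subset\Aut\Gamma$ is the stabiliser of $\Lambda$. Counting orbits gives
\begin{equation}\label{balance}
m(\Gamma)\,T(\Gamma,\Gamma')=\sum_{[\Lambda]:\,\Gamma\to\Gamma'}\mu(\Lambda),
\end{equation}
where the sum is over isomorphism classes. An automorphism of a layer permutes its spacetime simplices and idle nodes, and so is also an automorphism of the reverse layer. Hence $\mu(\bar\Lambda)=\mu(\Lambda)$, and $T$ is a self-adjoint contraction of $\ell^2(\cC(\Gamma_0),m)$.

We say that growth is \emph{controlled} if the chain is positive recurrent, or equivalently if $m$ has finite mass on $\cC(\Gamma_0)$. In that case the network returns to $\Gamma_0$ in finite mean time. Moreover $\Prob(\Gamma_t=\Gamma)\le m(\Gamma)/m(\Gamma_0)$ by reversibility, so large networks are improbable uniformly in $t$.

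\section{Spacetime evolution and time reversal}

Fix a single labelled node $\tau$, with its $d+1$ legs, and let
\begin{equation}
G=\sum_{B\in\cC(\tau)}Z(B).
\end{equation}

\begin{theorem}\label{main}
Assume (A) and (B), with $d\ge2$ and $u\ge0$.
\begin{itemize}
\item[(i)] If $G<\infty$, the growth from $\tau$ is controlled.
\item[(ii)] If $G=\infty$, then for every initial network $\Gamma_0$ there is $c>0$ such that, almost surely, $N_t\ge e^{c\sqrt t}$ for all large $t$.
\item[(iii)] If $G=\infty$ and the number of networks with $N$ nodes in $\cC(\Gamma_0)$ is exponentially bounded, this improves to $N_t\ge e^{ct}$. The exponential bound always holds for $d=2$.
\end{itemize}
\end{theorem}

Part (i) is immediate, since $G$ is the mass of $m$ on $\cC(\tau)$. The rest of this section proves (ii) and (iii), so we assume $G=\infty$. Constants may depend on the weights and on $\Gamma_0$.

\subsection{Local statistics of a layer}

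An \emph{occurrence} of a network $\beta$ in $\Gamma$ is a map which sends the nodes of $\beta$ simplicially to distinct nodes of $\Gamma$ and preserves orientations, labels and the gluings of $\beta$. Nothing is required of the gluings at the legs of $\beta$. An occurrence is determined by its restriction to one node.

A layer $\Lambda$ on $\Gamma$ \emph{isolates} an occurrence if each site of $\Lambda$ that meets it is the image of a site of $\beta$. Then $\Lambda$ restricts to a layer on $\beta$. Let $n_\beta(\Lambda)$ be the number of isolated occurrences of $\beta$. For a layer $\lambda$ on $\beta$, let $n_\lambda(\Lambda)$ be the number of these on which the restriction is $\lambda$. Since $n_\lambda(\Lambda)$ counts embeddings of one layer in another,
\begin{equation}\label{rev}
n_\lambda(\Lambda)=n_{\bar\lambda}(\bar\Lambda).
\end{equation}

\begin{lemma}\label{conc}
Let $\lambda$ be a layer on $\beta$, let $\delta>0$, and put $K=F\,N(\beta)^2$. If $\Lambda$ is chosen by (\ref{born}) on any network with $N$ nodes, then
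\begin{equation}\label{typ}
\Big|\,n_\lambda(\Lambda)-\frac{W(\lambda)}{Z(\beta)}\,n_\beta(\Lambda)\Big|\le\delta N
\end{equation}
except with probability at most $2K\exp(-2\delta^2N/K^2)$.
\end{lemma}

\begin{proof}
A node lies in at most $F\,N(\beta)$ occurrences, so an occurrence meets at most $K$ occurrences, itself included. Greedy colouring divides the occurrences into $K$ classes, each with at most $N$ pairwise disjoint members.

Fix a class. Condition on the set of its members that $\Lambda$ isolates, and on the part of $\Lambda$ outside those members. Changing the layer inside an isolated member does not affect these data, and $W$ is a product over sites. So the restrictions to the isolated members are independent, and each equals $\lambda$ with probability $W(\lambda)/Z(\beta)$. By Hoeffding's inequality, the contribution of the class to the difference in (\ref{typ}) exceeds $\delta N/K$ in modulus with probability at most $2\exp(-2\delta^2N/K^2)$. Now sum over the classes.
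\end{proof}

Note that no decay of correlations between sites is needed.

\subsection{Baby universes}

Let $\cB$ be the set of networks reachable from $\tau$ in an even number of steps. The sum $G$ is the total weight of all layers on networks in $\cC(\tau)$. Each such layer, or its reverse, starts in $\cB$. Hence $\sum_{B\in\cB}Z(B)=\infty$.

\begin{lemma}\label{baby}
From any network $\beta$ one can reach a family of networks $\beta[B]$, $B\in\cB$, such that $\sum_BZ(\beta[B])=\infty$, and such that any network $\Gamma$ contains at most $F\,N(\Gamma)$ occurrences of all the $\beta[B]$ together.
\end{lemma}

\begin{proof}
Call a node \emph{inner} if all its faces are glued to other nodes and its removal leaves a connected network. Evolve $\beta$ by layers that subdivide every node. The first layer creates three mutually adjacent nodes, and so a non-separating edge. After the second, the node at either end of that edge is inner. The offspring of an inner node are inner. So by (B) we reach a network with an inner node of kind $\tau$.

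Let $C$ be the complement of this node, and let $\beta[B]$ be $C$ with $B$ glued in place of $\tau$. We can reach $\beta[B]$ by evolving $\tau$ into $B$ in an even number of steps, while alternately subdividing and restoring $C$. The sum diverges because $Z(\beta[B])\ge Z(C)Z(B)$.

There are at most $F\,N(\Gamma)$ occurrences of $C$ in $\Gamma$. Each extends to an occurrence of $\beta[B]$ for at most one $B$, and in at most one way. Indeed, every leg of $B$ is glued to $C$, so the image of $B$ must be the whole component of $\Gamma\setminus C$ attached to the corresponding faces of $C$.
\end{proof}

Take $\beta=\Gamma_0$. Every $B$ with $\Gamma_0[B]\cong\Gamma$ gives at least $|\Aut\Gamma|$ occurrences in $\Gamma$, so there are at most $F\,N(\Gamma)/|\Aut\Gamma|$ such $B$. It follows that
\begin{equation}\label{div}
\sum_{\Gamma\in\cC(\Gamma_0)}N(\Gamma)\,m(\Gamma)=\infty .
\end{equation}

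\subsection{An arrow of time}

If a layer had typical statistics in both directions of time, each baby universe would be present with its equilibrium density. By Lemma~\ref{baby} there is no room for all of them. The next lemma makes this precise.

\begin{lemma}\label{arrow}
The isomorphism classes of layers can be divided into \emph{typical} and \emph{atypical} ones so that the following hold.
\begin{itemize}
\item[(a)] For some constants $K_0,\gamma>0$, the layer chosen on any network with $N$ nodes is atypical with probability at most $K_0e^{-\gamma N}$.
\item[(b)] The reverse of a typical layer is atypical.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many types $\sigma$ of labelled site, each a network with legs. Let $H$ be a large number. For each $\sigma$, choose a finite subfamily $\cB_\sigma$ of the $\sigma[B]$ with $\sum_{\beta\in\cB_\sigma}Z(\beta)\ge H$, and choose a history from $\sigma$ to each of its members. Let $\cal L$ be the finite set consisting of the layers in these histories and their reverses. Call $\Lambda$ typical if (\ref{typ}) holds for all $\lambda\in\cal L$. For any $H$ and $\delta$, Lemma~\ref{conc} gives (a).

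Suppose that $\Lambda:\Gamma\to\Gamma'$ and $\bar\Lambda$ are both typical. Put
\[
n=N(\Gamma)+N(\Gamma'),\qquad \rho_\beta=\frac{n_\beta(\Lambda)+n_\beta(\bar\Lambda)}{Z(\beta)}.
\]
For $\lambda:\beta\to\beta'$ in $\cal L$, adding the two instances of (\ref{typ}) gives
\[
\big|\,n_\lambda(\Lambda)+n_\lambda(\bar\Lambda)-W(\lambda)\rho_\beta\,\big|\le\delta n .
\]
The same holds with $\bar\lambda,\beta'$ in place of $\lambda,\beta$. By (\ref{rev}) and (A), this replacement changes neither $n_\lambda(\Lambda)+n_\lambda(\bar\Lambda)$ nor $W(\lambda)$. Therefore
\[
|\rho_\beta-\rho_{\beta'}|\le 2\delta n/W(\lambda).
\]
Summing along the chosen histories, we get $\rho_\sigma\le\rho_\beta+K_1\delta n$ for all $\beta\in\cB_\sigma$, where $K_1$ depends on $\cal L$ but not on $\delta$.

By Lemma~\ref{baby}, $\sum_{\beta\in\cB_\sigma}Z(\beta)\rho_\beta\le Fn$. So some $\beta\in\cB_\sigma$ has $\rho_\beta\le Fn/H$, and hence $\rho_\sigma\le(F/H+K_1\delta)n$ for every $\sigma$. On the other hand, $\Lambda$ and $\bar\Lambda$ together have at least $n/(d+1)$ sites, and each site is an isolated occurrence of its type. Thus
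\[
\frac{n}{d+1}\le\sum_\sigma Z(\sigma)\rho_\sigma\le\Big(\frac FH+K_1\delta\Big)\,n\sum_\sigma Z(\sigma).
\]
This is false if we choose first $H$ large and then $\delta$ small, which proves (b).
\end{proof}

\subsection{The rate of growth}

On $\ell^2(\cC(\Gamma_0),m)$ consider $T_\epsilon=e^{\epsilon N}Te^{\epsilon N}$, for $0\le\epsilon\le\gamma/(4d+8)$. By (\ref{balance}), for $f,g\ge0$,
\[
\langle f,T_\epsilon g\rangle=\sum_{[\Lambda]}\mu(\Lambda)\,e^{\epsilon(N(\Gamma)+N(\Gamma'))}f(\Gamma)g(\Gamma').
\]
Consider the terms in which $\Lambda$ is atypical and $N(\Gamma)+N(\Gamma')>(d+2)L$. They have $N(\Gamma)>L$ and $\epsilon(N(\Gamma)+N(\Gamma'))\le\gamma N(\Gamma)/4$. By the Cauchy--Schwarz inequality and Lemma~\ref{arrow}(a), their sum is at most
\[
\Big(\sum_{N(\Gamma)>L}m(\Gamma)\,K_0e^{-\gamma N(\Gamma)/2}f(\Gamma)^2\Big)^{1/2}\|g\|\le K_0^{1/2}e^{-\gamma L/4}\|f\|\,\|g\|.
\]
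By symmetry the same bound holds for the terms with $\bar\Lambda$ atypical. By Lemma~\ref{arrow}(b), these two sets cover all terms with $N(\Gamma)+N(\Gamma')>(d+2)L$, and only finitely many terms remain. So $T_\epsilon$ is a norm limit of finite matrices, uniformly in $\epsilon$. It is therefore compact and norm-continuous in $\epsilon$.

We claim that $\|T\|<1$. Otherwise compactness gives $f\ne0$ with $Tf=\pm f$, and then
\[
\sum_{[\Lambda]}\mu(\Lambda)\big(|f(\Gamma)|-|f(\Gamma')|\big)^2=2\,\langle|f|,(1-T)|f|\rangle\le0 .
\]
So $|f|$ is constant, and the function $1$ lies in $\ell^2$. For small $\epsilon>0$, it follows that $e^{\epsilon N}=T_\epsilon e^{-\epsilon N}$ lies in $\ell^2$ too. This contradicts (\ref{div}). By continuity we may now fix $\epsilon>0$ with $r=\|T_\epsilon\|<1$.

The number of networks with $N$ nodes is at most $e^{O(N\log 2N)}$, and $Z\le e^{O(N)}$. So $g=e^{-\varphi(N)}$ lies in $\ell^2$ for $\varphi(N)=K_2N\log2N$ with $K_2$ large. Under the hypothesis of (iii) we can take $\varphi(N)=K_2N$. Let $V_t=N_0+\dots+N_t$. For $t\ge1$,
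\[
\mathbb E\,e^{\epsilon V_t-\varphi(N_t)}\le(T_\epsilon^t g)(\Gamma_0)\le r^t\|g\|\,m(\Gamma_0)^{-1/2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\varphi(N_t)>\epsilon V_t$ for all large $t$.

Put $\eta=\epsilon/K_2$ and $L_t=\log2V_t$, so that $L_t-L_{t-1}\ge N_t/V_t$. In case (iii) we have $N_t\ge\eta V_t$ for large $t$. Then $L_t-L_{t-1}\ge\eta$, so $V_t$ grows exponentially, and $N_t$ with it. In case (ii) we have $N_t\ge\eta V_t/L_t$. Then $L_t^2-L_{t-1}^2\ge\eta$, which gives the bound $e^{c\sqrt t}$.

Finally, for $d=2$ the moves preserve the genus and the legs, and the number of maps of fixed genus is exponentially bounded in the number of edges \cite{BeCa}. This completes the proof of Theorem~\ref{main}.

\section{Where the growth is controlled}

One consequence needs no further calculation. Suppose that, at each node, the weights of the subdivisions and of the idle move add up to at least one. Then $Z\ge1$ for every network, and so $G=\infty$.

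\begin{corollary}
Assume (A) and (B). If subdivision is an isometry, or if idle nodes have amplitude one, growth is never controlled. In 2+1 dimensions it is almost surely exponential.
\end{corollary}

For example, unlabelled maximal 2+1 evolution with all layers equally likely grows exponentially, although it includes the 3--1 move. So the first remedy of \cite{Ma} cannot hold without a condition on the amplitudes. We now find out what is needed.

\subsection{2+1 evolution}

Label the edges by twice their spin, $0\le i\le k$. A node $(i,j,l)$ is \emph{admissible} if it satisfies the triangle inequalities and $i+j+l$ is even and at most $2k$. Only admissible nodes occur. We call a node \emph{flat} if one label is the sum of the other two. Set
\[
s_j=\sqrt{\frac2{k+2}}\,\sin\frac{\pi(j+1)}{k+2},\qquad D=\frac1{s_0}.
\]
The case $k=0$, with $D=1$, is the unlabelled model.

We give the 1--3, 2--2 and 3--1 moves the weights $w_1|J|^2$, $w_2|P|^2$ and $w_3|J'|^2$, with constants $w_1,w_2,w_3>0$. The amplitudes $J,P,J'$ may be any functions of the labelled move with the following properties.
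\begin{itemize}
\item Reversing a move conjugates its amplitude. In particular $J'=\bar J$.
\item For fixed legs, $J$ is a unit vector in the three new labels, and $P$ is a unitary matrix in the old and new label.
\item A tetrahedron with four admissible faces, at least one of them flat, has non-zero amplitude.
\end{itemize}

The quantum $6j$-symbols \cite{TuVi}, normalised as isometries (compare \cite{KRV}), are an example. With $d_i=s_i/s_0$, they have $|P|^2=d_md_n|6j|^2$ for old and new labels $m,n$, and $|J|^2=D^{-2}d_md_nd_p|6j|^2$ for new labels $m,n,p$. The normalisations follow from orthogonality, the fusion rules and $D^2=\sum d_i^2$. When a face is flat, the Racah sum for the symbol has a single term, which is non-zero.

Define
\begin{equation}\label{g}
z=\sqrt{w_1/w_3},\qquad g_3=Dz\,(u+2w_1),\qquad g_4=2D^2z^2w_2 .
\end{equation}
With $\Delta=y^4+4y^3+12$ and $E=6+6y-3y^2-2y^3$, consider the curve
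\begin{equation}\label{crit}
g_3^2=\frac{4y^4(y+3)^2E}{\Delta^3},\qquad g_4=\frac{(2-2y-y^2)E}{\Delta^2},\qquad0\le y\le\sqrt3-1 .
\end{equation}
It runs through the positive quadrant from $(g_3,g_4)=(0,1/12)$ to $(432^{-1/4},0)$. Let $\cal R$ be the union of the closed segments that join the origin to this curve.

\begin{theorem}\label{curve}
Let $u>0$. If $(g_3,g_4)\in\cal R$, the growth of every spin network on the sphere is controlled, and its equilibrium mean size is finite. If $(g_3,g_4)\notin\cal R$, every spin network, on any oriented surface, almost surely grows exponentially.
\end{theorem}

The threshold is thus the same for all amplitudes in this class, and it sees the labels only through $D$.

We first check the assumptions. Multiplying the weight of each move by $z^p$, where $p$ is its number of past nodes, multiplies every layer on $\Gamma$ by $z^{N(\Gamma)}$ and leaves (\ref{born}) unchanged. We use these rescaled weights for the proof. They satisfy (A), because $zw_1=z^3w_3$. For (B), subdividing $(i,j,l)$ with one new label zero produces $(0,i,i)$. Subdividing $(0,i,i)$ produces $(0,j,j)$, $(i,j,l)$ and $(i,l,j)$, for any admissible $(i,j,l)$. Here $j$ is arbitrary, since we may take $l=|i-j|$. All these tetrahedra have a flat face, so any node leads to any other.

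The proof now has three parts: finding which networks can be reached, summing over labels, and locating the boundary of convergence.

\subsubsection*{Reachable networks}

Since $u>0$, moves can be made one at a time. A \emph{twig} is a planar network with a single leg, labelled $0$. A \emph{bud} is a twig with one node, which therefore carries a loop.

\begin{lemma}\label{twig}
Every twig can be reached from every other. Moreover, any node $X$ can evolve into $X$ with an arbitrary twig attached to a chosen leg $i$ by a new node $(i,i,0)$.
\end{lemma}

\begin{proof}
We use two operations.

\emph{Recoupling.} An edge with distinct ends can always be recoupled to the least admissible new label. That label is the absolute difference of two legs, so one of the new nodes is flat. It depends only on the legs. By recoupling back, we can therefore replace the original label by any other admissible one.

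\emph{Removing a bud.} Suppose a bud is attached by a node $(i,i,0)$ to a leg of a third node $X$. Recouple the leg of the bud, which turns its loop into a two-sided face. Recouple the edge from this face to $X$, which makes the face a triangle with a flat node. Its legs are those of $X$, so a 3--1 move leaves just $X$. By (A), any bud can also be attached in this way.

Now take a twig with more than one node, and hence at least three. We show that it can be made smaller. Draw its leg in the outer face. An innermost simple cycle bounds a face, and recoupling an edge of this cycle shortens it. So we can produce a node $v$ that carries a loop. Call its third edge the stem. We next reduce the label of the stem to zero.

Call a node a \emph{fork} if none of its labels is zero. Every other node has the form $(h,h,0)$. The non-zero edges thus join up into \emph{lines} of constant label, which can end only at forks. If the stem is non-zero, then $v$ is a fork and the stem begins a line to a different fork. Among the lines that join distinct forks, choose one with the largest label $h$. At either end, the other two labels $i,j$ belong either to a single line returning to that fork, so that $i=j$, or to lines leading to other forks, so that $1\le i,j\le h$. In both cases $|i-j|<h$. By parity $|i-j|\le h-2$, so $(h-2,i,j)$ is admissible.

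If the chosen line has more than one edge, recouple its last edge at an end other than $v$. This slides a zero edge past the fork. It shortens the line, and changes neither the labels at the forks nor the loop at $v$. Once the line is a single edge, replace $h$ by $h-2$. The sum of all labels at forks strictly decreases. After finitely many repetitions the stem is therefore zero.

Now $v$ is a bud attached by a node $(i,i,0)$. That node is adjacent to a third one, so the bud can be removed. By induction, every twig can be reduced to a bud. To pass from one bud to another, attach the second to the leg of the first, and then remove the first. This proves the first assertion. For the second, attach a bud to $X$ and evolve it into the required twig.
\end{proof}

Let $M$ be the total weight of layers on spherical networks with one leg of one site marked, counted up to isomorphism. Automorphisms act freely on these legs, and a layer on $\Gamma$ has at least $N(\Gamma)$ of them. Hence
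\begin{equation}\label{upper}
\sum_{\Gamma\text{ spherical}}N(\Gamma)\,m(\Gamma)\le M.
\end{equation}
Given a marked layer, insert an idle node $(i,i,0)$ on the marked edge, with its zero leg pointing to the left. The result is a layer on a twig, from which the marked layer can be recovered. So the sum of $Z$ over twigs is at least $zuM$. Attach these twigs to $\tau$ by Lemma~\ref{twig}, and leave $\tau$ and the attaching node idle. This gives
\begin{equation}\label{lower}
G\ge(zu)^3M .
\end{equation}
By (\ref{upper}), (\ref{lower}) and Theorem~\ref{main}, it remains to show that $M<\infty$ exactly on $\cal R$.

\subsubsection*{The sum over labels}

Contract each site of a marked layer to a point. This gives a rooted planar map with $n_3$ trivalent and $n_4$ four-valent vertices. Conversely, a marked layer is specified by such a map, labels on its edges, and a labelled site and move at each vertex.

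Fix the edge labels, and let $\nu$ be the dimension of the intertwiner space at a vertex. At a trivalent vertex the idle, 1--3 and 3--1 moves have total weight $z(u+2w_1)\nu$, because $J$ is a unit vector. At a four-valent vertex the past edge can lie in two channels, and by unitarity each contributes $z^2w_2\nu$. The Verlinde formula \cite{Ve} gives
\[
\sum_{\text{edge labels}}\ \prod_{\text{vertices}}\nu=\sum_{j=0}^ks_j^{-(n_3+2n_4)} .
\]
As $s_j\ge s_0$, we obtain
\begin{equation}
Y(g_3,g_4)\le M\le(k+1)\,Y(g_3,g_4),
\end{equation}
where $Y=\sum g_3^{n_3}g_4^{n_4}$ is summed over rooted planar maps with vertices of valence three and four. These are the planar diagrams of the one-matrix model with cubic and quartic couplings.

\subsubsection*{The boundary of convergence}

Let $Y^\bullet$ be the same sum with a face marked as well. By the bijection of Bouttier, Di Francesco and Guitter \cite{BDG} (see also \cite{Mi}), $Y^\bullet=2(R-1)+S^2$, where $(R,S)$ is the least non-negative solution of
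\begin{equation}\label{RS}
\begin{aligned}
R&=1+2g_3RS+3g_4R(R+S^2),\\
S&=g_3(S^2+2R)+g_4(S^3+6RS).
\end{aligned}
\end{equation}
The sum is infinite if there is no such solution. The least solution increases with $g=(g_3,g_4)$.

For $g_3,g_4>0$ the same criterion applies to $Y$. Clearly $Y\le Y^\bullet$. If $Y(g)<\infty$, then $Y^\bullet(\theta g)<\infty$ for $\theta<1$, because the number of faces is linear in $n_3,n_4$. The first equation in (\ref{RS}) bounds the corresponding solutions by $3\theta g_4R<1$ and $2\theta g_3S<1$. As $\theta\uparrow1$ they therefore converge to a solution at $g$.

Write (\ref{RS}) as $x=\Phi(x)$ with $x=(R,S)$, and put $y=S/\sqrt R$, $a=g_3\sqrt R$, $b=g_4R$. The equations become
\[
1/R=1-2ay-3b(1+y^2),\qquad y=a(y^2+2)+b(y^3+6y).
\]
The Jacobian of $\Phi$ has positive entries, and its largest eigenvalue is
\[
2a(y+1)+3b(y^2+2y+2).
\]
Setting this equal to one and solving, we find
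\[
a=\frac{2y^2(y+3)}\Delta,\qquad b=\frac{2-2y-y^2}\Delta,\qquad R=\frac\Delta E,
\]
which is (\ref{crit}). So (\ref{RS}) has a solution $x$ at each point $g$ of the curve, and $Y$ is finite on $\cal R$.

Let $g$ be a point of the curve with $g_3,g_4>0$, and let $\omega$ be a positive left eigenvector of the Jacobian at $x$, with eigenvalue one. Along any non-zero direction with non-negative components, both components of $\Phi$ are convex and at least one is strictly convex. Hence
\begin{equation}\label{convex}
\omega\cdot(\Phi(x')-x')>0\quad\text{if }x'\ne x,\text{ and }x'\ge x\text{ or }0\le x'\le x .
\end{equation}
This shows first that $x$ is the least solution at $g$. Suppose there were a solution at $\theta g$ with $\theta>1$. The least one, $x'$, would satisfy $x'\ge x$ and $\Phi(x')<x'$, contrary to (\ref{convex}) and $\Phi(x)=x$. Every ray in the open quadrant meets the curve, so $Y=\infty$ outside $\cal R$. This proves Theorem~\ref{curve}.

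\medskip
In particular, control requires $g_3^2\le1/(12\sqrt3)$, that is,
\[
\frac{w_3}{w_1}\ge12\sqrt3\,D^2(u+2w_1)^2,\qquad D^2\sim\frac{k^3}{2\pi^2}\quad(k\to\infty).
\]
With $u=1$, the 3--1 move must be favoured over its inverse by a factor of more than $20D^2$. For fixed $u,w_1,w_2,w_3$, growth is exponential at all sufficiently large levels $k$.

\subsection{Maximal 2+1 evolution}

When $u=0$, Theorem~\ref{main} still gives a sharp alternative for the future of a node. The proof of (\ref{upper}) and the evaluation of $M$ also remain valid, so growth on the sphere is controlled throughout $\cal R$. The first remedy of \cite{Ma} therefore does work if the 3--1 move is given enough weight. By the Corollary, it fails for $w_1=w_2=w_3=1$.

We do not claim that (\ref{crit}) is the exact boundary here, because maximal evolution has an extra conservation law. At each corner of a site, a move replaces one triangle by two, or two by one. If no node is idle, the number of triangle corners at a surviving vertex therefore changes sign modulo 3. (The same arithmetic underlies the signed flips of \cite{El}.) Vertices are created and destroyed only with degree three. So vertices whose degree is not a multiple of three are never created or destroyed, and not all the networks counted by $M$ can be reached.

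\subsection{3+1 evolution}

Theorem~\ref{main} and the Corollary apply to labelled four-valent networks as they stand. For closed space we obtain a sharp statement in the unlabelled, non-maximal model. Its three weights $u$, $w_{1\text{--}4}=w_{4\text{--}1}$ and $w_{2\text{--}3}=w_{3\text{--}2}$ are taken to be positive. Let $\cC$ be the set of networks reachable from the boundary of the 4-simplex. By Pachner's theorem \cite{Pa}, it contains every simplicial 3-sphere.

\begin{theorem}\label{three}
In this model, growth in $\cC$ is controlled if and only if $\sum_{\cC}N(\Gamma)m(\Gamma)<\infty$. Otherwise, almost surely, $N_t\ge e^{c\sqrt t}$ for large $t$. Some choice of the weights is controlled if and only if the number of simplicial 3-spheres is exponentially bounded in the number of tetrahedra. If that bound holds, all uncontrolled growth in $\cC$ is exponential.
\end{theorem}

\begin{proof}
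If the sum converges, $m$ has finite mass. For the first two statements it is then enough to show that divergence of the sum implies $G=\infty$. We use Casali's theorem \cite{Ca}: two simplicial triangulations of a compact PL manifold that agree on the boundary are related by Pachner moves which leave the boundary fixed.

Fix a simplicial triangulation of the shell between two concentric tetrahedra, with neither boundary subdivided. To \emph{puncture} a network, replace one node by this shell, in one of the 12 ways that preserve orientation. Any two punctures of a simplicial ball, or of two simplicial balls with the same boundary, are PL homeomorphic relative to their boundaries. By Casali's theorem they can be reached from each other.

Apply this first to pairs of adjacent nodes. It shows that all punctures of a given $\Gamma\in\cC$ can be reached from each other. Apply it next to the past and future sites of a move. It shows that the same is true for the punctures of all $\Gamma\in\cC$ together. Finally, a puncture of the boundary of the 4-simplex is a simplicial ball bounded by four triangles, so it can be reached from a single node $\tau$. Thus every puncture lies in $\cC(\tau)$.

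A puncture determines $\Gamma$ and the position of the shell, so each $\Gamma$ contributes $12N(\Gamma)/|\Aut\Gamma|$ distinct networks. Given a layer on $\Gamma$, cancel the move at the punctured node and make idle every node that is left uncovered. This map to layers on the puncture is boundedly many-to-one, and it changes weights by a bounded factor. Hence $G\ge\text{const}\cdot\sum_{\cC}N(\Gamma)m(\Gamma)$, as required.

If simplicial spheres are not exponentially bounded, the sum diverges for all weights, because $N(\Gamma)m(\Gamma)\ge u^{N(\Gamma)}/12$. If they are, then so is $\cC$. Indeed, the second barycentric subdivision of $\Gamma$ is a simplicial sphere with $576N(\Gamma)$ tetrahedra, and it determines $\Gamma$ up to boundedly many choices \cite{DuPa}. Theorem~\ref{main}(iii) then applies. Also, a network with $N$ nodes carries $e^{O(N)}$ layers, each with at least $N/4$ sites. So the sum converges when all three weights are small enough.
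\end{proof}

The exponential bound for 3-spheres is the long-standing entropy problem of simplicial gravity; see \cite{DuPa} for a recent account.

\section{Conclusions}

We have shown that, under the Born rule, the growth of a causally evolving spin network is decided by an equilibrium sum over single layers. When that sum diverges, time-symmetric local amplitudes produce an arrow of time and space expands. In non-maximal 2+1 evolution on the sphere there is no intermediate regime. The network either has a finite equilibrium mean size, as it still does on the critical curve (\ref{crit}), or it grows exponentially with probability one. Both remedies of \cite{Ma} can be made to work, but neither does so for isometric amplitudes with $w_1=w_2=w_3=1$.

Several questions remain. We have not found the exact boundary for maximal evolution, nor the expansion rate near the curve. In 3+1 dimensions our unconditional rate is $e^{c\sqrt t}$, and the exponential rate depends on the entropy bound. Finally, the argument uses the positivity of (\ref{born}) throughout. Whether interference between histories can control growth outside the region found here is a separate problem.

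\end{document}
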